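\documentclass[a4paper,pre,amsmath,amssymb,preprint]{revtex4}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\Rn}{R_{\rm near}}
\newcommand{\Rf}{R_{\rm far}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Asymptotic expansion and nonuniversal decay of the wobbling kink without parity}
\author{Claude}
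\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiscale expansion of the wobbling $\phi^4$ kink is extended to include
the threshold resonance, and its validity is proved in the energy norm with no
parity assumption. A long wave packet as high as the wobbling adds a second
damping term to the amplitude equation. Depending on the packet, the amplitude
then decays as $t^{-1/2}$ with a reduced prefactor, as $t^{-p}$ with an
arbitrary $p>1/2$, or exponentially.
\end{abstract}

\maketitle

\section{Introduction}

The $\phi^4$ equation,
\be\label{phi4}
\tfrac12\phi_{tt}-\tfrac12\phi_{xx}-\phi+\phi^3=0,
\ee
is the standard example of a nonintegrable field theory with a topological
soliton, the kink $\phi=\tanh x$. Apart from the translation, two linear
excitations stay with the kink for a long time. One is the internal mode, which
is odd, localised, and has frequency $\omega_0=\sqrt3$; a kink carrying it is
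said to wobble. The other is the threshold resonance, an even, bounded solution
at the edge $\omega=2$ of the continuous spectrum. Long waves take this shape
near the kink, and their group velocity is almost zero.

Segur \cite{Segur} computed the first two orders of a regular expansion of the
wobbling kink. Manton and Merabet \cite{MM} deduced from the energy flux of the
second harmonic that the wobbling decays as $t^{-1/2}$. Oxtoby and Barashenkov
\cite{OB,BO} constructed a formal multiscale expansion and an equation for the
complex amplitude $a$. It gives $|a|^2\sim1/(\gamma_1t)$, where
$\gamma_1\approx0.0803$ does not depend on the initial condition. The
propagation of the emitted wave was described in \cite{B18}. Kowalczyk, Martel
and Mu\~noz \cite{KMM} proved that small odd perturbations of the kink decay
locally. Delort and Masmoudi \cite{DM} obtained decay rates for odd, smooth,
localised data of size $\epsilon$, up to times slightly shorter than
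$\epsilon^{-4}$. Recently Chen, Li and Yang \cite{CLY} proved asymptotic
stability without parity for a class of kinks with an internal mode. Their
hypotheses exclude a threshold resonance, and hence Eq.~\eqref{phi4}.

In all these results the resonance is absent, or is removed by parity or by the
choice of the first-order correction. Its effect on the radiation was studied in
a model problem by Lindblad, L\"uhrmann, Schlag and Soffer \cite{LLSS}. Closest
to the mechanism discussed here is the work of Evslin and Liu \cite{EL}, who
found the quantum probability for a meson to de-excite the internal mode
(anti-Stokes scattering). We know of no amplitude equation that includes the
resonance, and of no rigorous decay law for the $\phi^4$ wobbler without parity.

This paper supplies both. We let a wobbling kink of amplitude $\epsilon$ overlap
with a wave packet of height $O(\epsilon)$ and width $1/\epsilon$. In
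Sec.~\ref{Multi} we derive the amplitude equation, find its new damping
coefficient in closed form, and solve for the modulus of the amplitude. In
Sec.~\ref{Valid} we prove that the expansion is accurate to
$O(\epsilon^{3/2})$, on the whole line, for $0\le t\le T_0\epsilon^{-2}$ with
arbitrary $T_0$. This is the time scale on which the wobbling decays. The
equation of Ref.~\cite{OB} is the special case of a vanishing packet.

\section{Multiscale Expansion}\label{Multi}

Write $H=\tanh x$, $S=\sech x$ and $\phi=H+U$. Equation \eqref{phi4} states that
the residual
\be\label{res}
R=U_{tt}+LU+6HU^2+2U^3,\qquad L=-\partial_x^2+4-6S^2,
\ee
vanishes. We put $X=\epsilon x$, $T=\epsilon^2t$,
$\Box=\partial_t^2-\partial_x^2+4$, and build an approximate solution
$U=U_1+U_2+U_3$. Its error will be estimated in Sec.~\ref{Valid}.

\subsection{Linear corrections}

The functions
\be
y_0=S^2,\qquad y_1=SH,\qquad y_2=\tfrac12(3H^2-1)
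\ee
satisfy $Ly_0=0$, $Ly_1=3y_1$ and $Ly_2=4y_2$. They are the translation mode,
the internal mode and the threshold resonance. The continuous spectrum is
spanned by
\be\label{ek}
e_k=e^{ikx}\,\frac{3H^2-1-k^2-3ikH}{(1-ik)(2-ik)},\qquad Le_k=(4+k^2)e_k .
\ee
The transform $(\cF f)(k)=(2\pi)^{-1/2}\int f\bar e_k\,dx$ is unitary from
$\{y_0,y_1\}^\perp$ onto $L^2$.

We introduce the amplitudes
\be
a=\epsilon A(T)e^{i\omega_0t},\qquad b=\epsilon\Psi(X,T)e^{2it},\qquad
\beta=b|_{x=0},
\ee
and take
\be\label{U1}
U_1=ay_1+by_2-\tfrac32Hb_x+c.c.
\ee
The third term removes a source of order $\epsilon^2$ at the threshold
frequency, because
\be\label{id1}
(\partial_t^2+L)\left(by_2-\tfrac32Hb_x\right)
=y_2\Box b-\tfrac32H\Box b_x+3S^2b_{xx}=O(\epsilon^3).
\ee

\subsection{Quadratic corrections}

Far from the kink, the quadratic source is balanced by $Hq$, where
\be\label{q}
q=\tfrac12b^2+\tfrac12\bar b^2-3|b|^2,\qquad
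\Box q=-6(b+\bar b)^2+O(\epsilon^4).
\ee
Since $LH=4H^3$, the rest of the source $-6HU_1^2$ leads to six equations with
exponentially localised right-hand sides:
\be\label{fj}
\begin{aligned}
(L-\Omega_1^2)f_1&=-6Hy_1^2, &\qquad Lf_4&=-12Hy_1^2,\\
(L-\Omega_2^2)f_2&=-12Hy_1y_2, & Lf_5&=12H^3-12Hy_2^2,\\
(L-\Omega_3^2)f_3&=8H-2H^3-6Hy_2^2, & [L-(2-\omega_0)^2]f_6&=-12Hy_1y_2 .
\end{aligned}
\ee
Here $\Omega_1=2\omega_0$, $\Omega_2=2+\omega_0$ and $\Omega_3=4$. The equations
on the right have unique real, exponentially decaying solutions with $f_4,f_5$
odd and $f_6$ even. On the left we choose the outgoing solutions. With
$k_j=(\Omega_j^2-4)^{1/2}$ and $\rho=x\tanh x$, these satisfy
\be
f_j=d_jH^{n_j}e^{-ik_j\rho}+O(e^{-|x|/2}),\qquad n_1=n_3=1,\quad n_2=0,
\ee
for some constants $d_j$. Each $f_j$ has a definite parity.

The envelopes of the outgoing waves travel at the group velocities
$v_j=k_j/\Omega_j$, as in \cite{B18}. Let $\vartheta$ be smooth, with
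$\vartheta=0$ on $(-\infty,-2]$ and $\vartheta=1$ on $[-1,\infty)$. Define
\be
c_j(s)=\epsilon^2C_j(\epsilon^2s)\,\vartheta(\epsilon s),\qquad
C_1=A^2,\quad C_2=A\Psi|_{X=0},\quad C_3=\Psi^2|_{X=0}.
\ee
The quadratic correction is
\be\label{U2}
U_2=Hq+|a|^2f_4+|\beta|^2f_5+\Big[a\bar\beta f_6
+\sum_{j=1}^3c_j(t-\rho/v_j)f_je^{i\Omega_jt}+c.c.\Big].
\ee
The term with $j=1$ is the familiar second harmonic. The term with $j=2$ is
present only when the internal mode and the resonance are both excited.

\subsection{The amplitude equation}

Consider first the far field. There the terms cubic in $b$ are
\[
12(b+\bar b)q+2(b+\bar b)^3=8b^3-24|b|^2b+c.c.
\]
The resonant part is cancelled by $\Box b$ if
\be\label{NLS}
4i\Psi_T=\Psi_{XX}+24|\Psi|^2\Psi .
\ee
We take $\Psi(\cdot,0)=\Psi_0$ in the Schwartz class. The solution is then
global and remains in that class.

The other far-field terms are nonresonant. Let $Z$ run over the waves
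\[
Z_0=b,\qquad Z_j=d_jH^{n_j}c_j(t-\rho/v_j)e^{i(\Omega_jt-k_j\rho)}\quad(j=1,2,3)
\]
and their complex conjugates. Each has a frequency $\Omega$ and a wavenumber $k$
with $\Omega^2=4+k^2$; these are $(2,0)$ for $Z_0$, and both change sign under
conjugation. For any two such waves $|\Omega\Omega'-kk'|\ge4$, so that
\be\label{Delta}
\Delta=4+(k+k')^2-(\Omega+\Omega')^2=-4-2(\Omega\Omega'-kk')
\ee
satisfies $|\Delta|\ge4$. We complete the expansion with
\be\label{U3}
U_3=\tfrac14(b^3+\bar b^3)-\tfrac32q_x-6H{\sum}'\,\frac{ZZ'}{\Delta}.
\ee
The sum is over ordered pairs, omitting those with both members in
$\{b,\bar b\}$.

Next, project $R$ on $y_1$. Since $\omega_0$ is irrational, the only terms of
order $\epsilon^3$ with frequency $\omega_0$ are those proportional to $A_T$,
$|a|^2a$ and $|\beta|^2a$. The correction $U_3$ does not contribute to them,
because $(L-3)y_1=0$. Collect these terms in $U_{1tt}$, $12HU_1U_2$ and
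$2U_1^3$, and use $\int y_1^2dx=\frac23$. They cancel if
\be\label{amp}
iA_T=-\frac{\omega_0}{2}\Big(\zeta|A|^2+\kappa|\Psi(0,T)|^2\Big)A,
\ee
where
\begin{align}
\zeta&=\int\big[6Hy_1^2(f_1+f_4)+3y_1^4\big]dx,\\
\kappa&=6\int\big[Hy_1y_2(f_2+f_6)+Hy_1^2(f_5-3H)+y_1^2y_2^2\big]dx .
\end{align}
The coefficient $\zeta$ is the one found in \cite{OB}, and
\be
\gamma_1\equiv\omega_0\Imag\zeta
=\frac{3\sqrt3\,\pi^2k_1}{\sinh^2(\pi k_1/2)}\approx0.0803,\qquad k_1=\sqrt8 .
\ee

The only complex function in $\kappa$ is $f_2=-12(L-\Omega_2^2+i0)^{-1}g$, where
$g=Hy_1y_2=S-\frac52S^3+\frac32S^5$. The spectral representation of $L$ gives
\be
\Imag\kappa=\frac{36}{k_2}\Big|\int g\,e_{k_2}\,dx\Big|^2 .
\ee
The integrals $I_n=\int e^{ikx}S^ndx$ obey
\[
I_1=\pi\sech\frac{\pi k}{2},\qquad I_{n+2}=\frac{n^2+k^2}{n(n+1)}I_n,\qquad
\int e^{ikx}S^nH\,dx=\frac{ik}{n}I_n .
\]
Therefore
\begin{align}
(1-ik)(2-ik)\int g\,e_k\,dx
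&=2(1+k^2)I_1-8I_3+\left(\tfrac{21}2-\tfrac35k^2\right)I_5-\tfrac92I_7\nonumber\\
&=\frac{\pi(1+k^2)(17-k^4)}{32\cosh(\pi k/2)} .
\end{align}
At $k^2=k_2^2=3+4\sqrt3$ we have $1+k^2=4(1+\sqrt3)$, $4+k^2=(2+\sqrt3)^2$ and
$17-k^4=-8(1+\sqrt3)(2+\sqrt3)$. Hence
\be\label{gamma2}
\gamma_2\equiv\omega_0\Imag\kappa
=\frac{9\sqrt3\,\pi^2(1+\sqrt3)^3}{k_2\cosh^2(\pi k_2/2)}\approx0.200 .
\ee
At equal amplitudes, the long wave damps the wobbling about two and a half times
as strongly as the wobbling damps itself.

\subsection{Decay laws}

Equation \eqref{amp} implies
\be\label{modulus}
\frac{d}{dT}|A|^2=-\gamma_1|A|^4-\gamma_2|\Psi(0,T)|^2|A|^2 .
\ee
This is linear in $|A|^{-2}$. With $A(0)=A_0$, its solution is
\be\label{law}
|A(T)|^2=\frac{|A_0|^2e^{-\Theta(T)}}
{1+\gamma_1|A_0|^2\int_0^Te^{-\Theta(T')}dT'},\qquad
\Theta(T)=\gamma_2\int_0^T|\Psi(0,T')|^2dT' .
\ee
For $\Psi=0$ we recover the law of \cite{MM,OB}. In general, however,
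$|\Psi(0,T)|^2$ is not integrable in time.

The function $\psi(X,s)=\sqrt{12}\,\bar\Psi(X,2s)$ solves
$i\psi_s+\frac12\psi_{XX}+|\psi|^2\psi=0$. Let $r$ be its Zakharov--Shabat
reflection coefficient, and assume that there are no spectral singularities. We
use two cases of the theorem of Borghese, Jenkins and McLaughlin \cite{BJM}. If
there are no eigenvalues, then as $s\to\infty$
\be\label{BJM}
|\psi(0,s)|=(\nu/s)^{1/2}+O(s^{-3/4}),\qquad
\nu=\frac1{2\pi}\ln\big(1+|r(0)|^2\big).
\ee
If the upper half-plane contains just one eigenvalue $i\ell/2$, and it is
simple, then $|\psi|\to\ell\sech\ell(X-X_0)$ for some $X_0$, on bounded sets of
$X$.

\begin{proposition}\label{laws}
Let $A_0\neq0$ and $T\to\infty$.

(i) If the packet has no eigenvalues or spectral singularities, put
$\mu=\gamma_2\nu/6$. Then, with some $C>0$,
\be\label{three}
|A|^2\sim\frac{1-\mu}{\gamma_1T}\ \ (\mu<1),\qquad
|A|^2\sim\frac{1}{\gamma_1T\ln T}\ \ (\mu=1),\qquad
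|A|^2\sim\frac{C}{T^{\mu}}\ \ (\mu>1).
\ee

(ii) Let $\Psi_0=(\lambda/\sqrt{12})\sech X$. For $0<\lambda<\frac12$,
Eq.~\eqref{three} holds with
\be\label{mu}
\mu=\frac{\gamma_2}{6\pi}\ln\frac1{\cos\pi\lambda},
\ee
which takes every positive value. For $\frac12<\lambda<\frac32$ the decay is
exponential:
\be\label{expo}
\ln|A|^2\sim-\frac{\gamma_2}{12}(2\lambda-1)^2\,T .
\ee
\end{proposition}

\noindent{\it Proof.} In case (i), Eq.~\eqref{BJM} gives
$|\Psi(0,T)|^2=\nu/(6T)+O(T^{-5/4})$. Hence
$\Theta=\mu\ln T+{\rm const}+o(1)$, and \eqref{three} follows from \eqref{law}.

For $\psi(X,0)=\lambda\sech X$ the inverse transmission coefficient is \cite{SY}
\[
\frac{\Gamma(\frac12-iz)^2}{\Gamma(\frac12-iz+\lambda)\,\Gamma(\frac12-iz-\lambda)} .
\]
If $0<\lambda<\frac12$, it has no zeros in $\Imag z\ge0$. It equals
$\cos\pi\lambda$ at $z=0$, so $1+|r(0)|^2=\cos^{-2}\pi\lambda$, which gives
\eqref{mu}. If $\frac12<\lambda<\frac32$, its only zero in $\Imag z\ge0$ is the
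simple zero $i(\lambda-\frac12)$. Since $\psi$ is even, $X_0=0$. Thus
$|\Psi(0,T)|^2\to(2\lambda-1)^2/12$, and \eqref{law} gives \eqref{expo}.
$\blacksquare$

The prefactor in \eqref{mu} is only about $0.0106$, so within this family
$\mu>1$ requires $\lambda$ to be extremely close to $\frac12$. The exponential
law needs no such tuning. It sets in as soon as the packet leaves a breather on
the kink.

\section{Validity of the Expansion}\label{Valid}

Let $\|\cdot\|$ be the norm of the energy space $W^{1,2}\times L^2$, and let
$\langle\cdot,\cdot\rangle$ be the scalar product of $L^2$. We write
$\bU=(U,U_t)$ and
\[
{\mathbf e}_1=(1,i\omega_0)\,y_1,\qquad{\mathbf e}_2=(1,2i)\,y_2 .
\]
Equation \eqref{phi4} conserves the momentum $\cM[\phi]=-\int\phi_t\phi_x\,dx$,
and Eq.~\eqref{NLS} conserves $\cM_0=4\Imag\int\Psi\bar\Psi_X\,dX$.

\begin{theorem}\label{main}
Fix $A_0\in\mathbb C$, a Schwartz function $\Psi_0$, and $T_0,C_0>0$. There are
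$\epsilon_0,C>0$ with the following property. Let $0<\epsilon<\epsilon_0$, and
let $\phi$ solve \eqref{phi4} with
\begin{gather}
\big\|(\phi-H,\phi_t)|_{t=0}-\epsilon\,[A_0{\mathbf e}_1
+\Psi_0(\epsilon x){\mathbf e}_2+c.c.]\big\|\le C_0\epsilon^{3/2},\label{h1}\\
\big|\cM[\phi]-\epsilon^2\cM_0\big|\le C_0\epsilon^{5/2}.\label{h2}
\end{gather}
Let $U$ be given by \eqref{U1}, \eqref{U2} and \eqref{U3}, where $\Psi$ and $A$
solve \eqref{NLS} and \eqref{amp}. Then there is a function $\xi(t)$ such that,
for $0\le t\le T_0\epsilon^{-2}$,
\be\label{error}
\big\|(\phi,\phi_t)(\cdot+\xi(t),t)-(H+U,U_t)\big\|\le C\epsilon^{3/2},\qquad
|\dot\xi|\le C\epsilon^{5/2},\qquad|\xi|\le C\epsilon^{1/2}.
\ee
\end{theorem}

Condition \eqref{h2} says that the kink is initially at rest. Any data
satisfying \eqref{h1} can be made to obey it by adding an $O(\epsilon^{3/2})$
multiple of $y_0$ to $\phi_t$. Both conditions hold for
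\be\label{data}
\phi=\tanh x+2\epsilon A_0\,y_1+\frac{\epsilon\lambda}{\sqrt3}\sech(\epsilon x)\,y_2,
\qquad\phi_t=0,
\ee
with $A_0$ real, which is the family of Proposition~\ref{laws}(ii).

The wobbling mode and the outgoing waves have norms of order $\epsilon$, so
\eqref{error} resolves them both. In particular, the amplitude read off the
exact solution is
\be\label{measured}
\tfrac34\Big\langle\big(\phi-\tfrac{i}{\omega_0}\phi_t\big)(\cdot+\xi,t)-H,\;y_1\Big\rangle
=\epsilon A(\epsilon^2t)e^{i\omega_0t}+O(\epsilon^{3/2}).
\ee

The difficulty in the proof is that the error is driven by quadratic terms with
coefficients of order $\epsilon$, for a time of order $\epsilon^{-2}$. Away from
the kink we remove them by Shatah's normal form \cite{Shatah}, which has been
used to justify envelope equations on homogeneous backgrounds \cite{Schneider}.
Near the kink we combine Kato's smoothing estimates \cite{Kato} with a second
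normal form. The kink's velocity is controlled through the momentum, as in
\cite{CLY}.

Constants below depend only on $A_0,\Psi_0,T_0,C_0$. Equation \eqref{phi4} is
globally well posed in the energy space, so by approximation we may take the data
to be smooth. We shall use the norms
\[
\|\bff\|_\pm=\|(1+x^2)^{\pm1}\bff\|,\qquad
|\bff|=\sup_n\|\bff\|_{W^{1,2}(n,n+1)\times L^2(n,n+1)},
\]
and the operator $\cA(w,p)=(p,-Lw)$.

\subsection{The residual}

Put $\bU^0=a{\mathbf e}_1+\beta{\mathbf e}_2+c.c.$ The outgoing waves have height
$O(\epsilon^2)$. They occupy the region $|x|\lesssim\epsilon^{-2}$, and at $t=0$
only $|x|\lesssim\epsilon^{-1}$. The formulas for $U$ therefore give
\be\label{Ubounds}
|\bU|+\|\partial_x\bU\|\lesssim\epsilon,\qquad
|(\partial_t-\cA)\bU|+\|\bU-\bU^0\|_-\lesssim\epsilon^2 .
\ee
They also show that $\bU(0)$ is within $O(\epsilon^{3/2})$ of the leading term in
\eqref{h1}.

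\begin{lemma}\label{lres}
For times in $[0,T_0\epsilon^{-2}]$, the residual of $U$ splits as $R=\Rn+\Rf$,
with
\be\label{R1}
|\Rn(x,t)|\lesssim\epsilon^3e^{-|x|/2},\qquad\|\Rf\|_{L^2}\lesssim\epsilon^{7/2},
\qquad\Big|\int_{t_1}^{t_2}e^{\pm i\omega_0t}\langle\Rn,y_1\rangle\,dt\Big|
\lesssim\epsilon^{3/2}.
\ee
Moreover, $\cM[H+U]=\epsilon^2\cM_0+O(\epsilon^{5/2})$.
\end{lemma}

\noindent{\it Proof.} For $\pm x>0$, let $\Rf$ be the expression obtained from
$R$ by setting $H=\pm1$ and $\rho=|x|$ and dropping all exponentially decaying
profiles. Its quadratic terms in $b$ cancel by \eqref{q}. Its cubic terms in $b$
cancel by \eqref{NLS} and the first term of $U_3$. With $u=b+\bar b$, the term
$-18uu_x$ of $6HU_1^2$ is cancelled by $\Box(-\frac32q_x)$. The remaining
products $ZZ'$ are cancelled by the sum in \eqref{U3}, up to terms in which an
envelope is differentiated.

What is left is of three kinds:
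\begin{itemize}
\item Terms containing $b$ or its derivatives. They are
$O(\epsilon^4/(1+\epsilon|x|))$.
\item The terms $\Box Z_j$. The first derivative of $c_j$ cancels because
$v_j=k_j/\Omega_j$, so they are $O(|c_j''|)$. This is $O(\epsilon^4)$ on a set of
length $O(\epsilon^{-1})$, and $O(\epsilon^6)$ on a set of length
$O(\epsilon^{-2})$.
\item Nonlinear terms in the outgoing waves alone. They are $O(\epsilon^5)$ on a
set of length $O(\epsilon^{-2})$.
\end{itemize}
Each has $L^2$ norm $O(\epsilon^{7/2})$, and each is $O(\epsilon^4)$ pointwise.

Every term of $\Rn=R-\Rf$ has an exponentially decaying factor. In these terms we
expand $b$ about $x=0$ and $c_j(t-\rho/v_j)$ about $\rho=0$. The orders
$\epsilon$ and $\epsilon^2$ vanish by \eqref{id1} and \eqref{fj}, which proves the
first bound. The same expansion gives
\[
\langle\Rn,y_1\rangle=\epsilon^3\sum_\Omega r_\Omega(T)e^{i\Omega t}+O(\epsilon^4),
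\]
a finite sum with smooth $r_\Omega$. By \eqref{amp} the frequencies $\pm\omega_0$
are absent, and integration by parts proves the third bound.

For the momentum, write $\Phi=H+U$ as a finite sum
$\sum F_\Omega(x,t)e^{i\Omega t}$. The first two time derivatives of the
envelopes $F_\Omega$ are $O(\epsilon^{5/2})$ in $W^{1,2}$. Hence
$\cM[\Phi]=\sum m_\Omega(t)e^{i\Omega t}$ with
$\dot m_\Omega=O(\epsilon^{5/2})$. On the other hand,
\[
\frac d{dt}\cM[\Phi]=-\int R\,\Phi_x\,dx=O(\epsilon^3).
\]
Averaging over $t$ and $t+\pi/|\Omega|$, in turn for each $\Omega\ne0$, we obtain
\[
\cM[\Phi]=m_0+O(\epsilon^{5/2})
=-\sum_\Omega i\Omega\int F_\Omega\,\partial_x\bar F_\Omega\,dx+O(\epsilon^{5/2}).
\]
Up to $O(\epsilon^{3/2})$ in $W^{1,2}$, each $F_\Omega$ with $\Omega>0$ equals
$\epsilon\Psi y_2$, $\epsilon Ay_1$, $c_jf_j$ or zero. These functions have
$x$-derivatives of norm $O(\epsilon)$, so replacing $F_\Omega$ by them costs
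$O(\epsilon^{5/2})$. All but the first have a definite parity and contribute
nothing. The first, with its conjugate, contributes
$\epsilon^2\cM_0+O(\epsilon^3)$. $\blacksquare$

\subsection{The equation for the error}

By the implicit function theorem we can write
\be
(\phi,\phi_t)(x+\xi(t),t)=(H+U,U_t)+\eta,\qquad\eta=(w,p),\qquad
\langle w,y_0\rangle=0,
\ee
with $|\xi(0)|+\|\eta(0)\|\lesssim\epsilon^{3/2}$. We work on the maximal interval
$[0,t_*]\subset[0,T_0\epsilon^{-2}]$ on which
\be\label{boot}
\|\eta\|\le\epsilon,\qquad|\xi|\le1 .
\ee
Let $\bV=2\bU+\eta$, with first component $V=2U+w$. Then
\be\label{eta}
(\partial_t-\cA-\dot\xi\partial_x)\eta=\dot\xi\,(y_0,0)+\dot\xi\,\partial_x\bU
-\big(0,\;6HVw+2(U+w)^3-2U^3+R\big).
\ee
Differentiating the orthogonality condition gives
$\dot\xi\,\langle y_0+U_x+w_x,y_0\rangle=-\langle p,y_0\rangle$. Expanding the
momentum gives
\[
\cM[\phi]-\cM[H+U]=-\langle p,y_0\rangle-\int(pU_x-wU_{tx}+pw_x)\,dx .
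\]
By \eqref{h2}, \eqref{Ubounds} and Lemma~\ref{lres}, therefore,
\be\label{xidot}
|\dot\xi|+|\langle p,y_0\rangle|\lesssim\epsilon\|\eta\|+\epsilon^{5/2}.
\ee

From now on $\cE$ stands for any term with
$\|\cE\|\lesssim\epsilon^2\|\eta\|+\epsilon^{7/2}$. In \eqref{eta}, the cubic
terms, $\dot\xi\partial_x\bU$ and $\Rf$ are of this type. We also record that
\be\label{crude}
|\bV|\lesssim\epsilon,\qquad
|(\partial_t-\cA-\dot\xi\partial_x)\bV|\lesssim\epsilon^2,\qquad
\|(\partial_t-\cA-\dot\xi\partial_x)\eta\|\lesssim\epsilon\|\eta\|+\epsilon^{5/2}.
\ee

\subsection{Quadratic terms away from the kink}

Split $\cA=\cA_0+\cV$, where $\cV(w,p)=(0,6S^2w)$. Let $K(f,g)$ be the bilinear
Fourier multiplier with symbol $1/D$, where $D=k^2+kk'+k'^2+3$. For
$\bff=(f,\hat f)$ and $\bg=(g,\hat g)$, where the hat just labels the second
component, define the symmetric form $\bB=(B_1,B_2)$ by
\be
\begin{aligned}
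8B_1&=2K(f,g)+K(f_x,g_x)+K(\hat f,\hat g),\\
8B_2&=\partial_xK(f_x,\hat g)+\partial_xK(\hat f,g_x)-2K(f,\hat g)-2K(\hat f,g).
\end{aligned}
\ee
Take $\bff=(1,i\Omega)e^{ikx}$ and $\bg=(1,i\Omega')e^{ik'x}$, with
$\Omega^2=4+k^2$ and $\Omega'^2=4+k'^2$. The symbol of $B_1$ is then
$(2-kk'-\Omega\Omega')/(8D)=1/\Delta$, with $\Delta$ as in \eqref{Delta}, and
$B_2=i(\Omega+\Omega')B_1$. It follows that, for all $\bff$ and $\bg$,
\be\label{homol}
\bB(\cA_0\bff,\bg)+\bB(\bff,\cA_0\bg)-\cA_0\bB(\bff,\bg)=(0,fg).
\ee

The kernel of $K$ is a multiple of the Macdonald function $K_0$ of a Euclidean
norm of $z\in\mathbb R^2$. The kernel and its gradient are thus
$O(|z|^{-1}e^{-c|z|})$ for some $c>0$. Apply the Cauchy--Schwarz inequality on
unit intervals in the first variable. This gives, with a smaller $c$,
\[
|K(f,g)(x)|+|\partial_xK(f,g)(x)|\lesssim\sup_n\|f\|_{L^2(n,n+1)}
\int|z|^{-1/2}e^{-c|z|}\,|g(x-z)|\,dz .
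\]
By Young's inequality,
\be\label{Bbound}
\|\bB(\bff,\bg)\|\lesssim|\bff|\,\|\bg\| .
\ee

Now put $\tilde\eta=\eta+6H\bB(\bV,\eta)$. We differentiate, using \eqref{homol}
and the Leibniz rule for $\partial_x\bB$. The term $6HVw$ in \eqref{eta} cancels.
The contributions of the right-hand sides estimated in \eqref{crude} are of type
$\cE$ by \eqref{Bbound}, and so is $\dot\xi S^2\bB$. We are left with
\be\label{tilde}
(\partial_t-\cA-\dot\xi\partial_x)\tilde\eta
=\dot\xi\,(y_0,0)+\bQ(\bV,\eta)-(0,\Rn)+\cE,
\ee
where
\be
\bQ(\bff,\bg)=6H\big[\bB(\cV\bff,\bg)+\bB(\bff,\cV\bg)\big]
+6(H\cA_0-\cA H)\bB(\bff,\bg).
\ee
Here $(H\cA_0-\cA H)\bB=(0,\,-2S^2\partial_xB_1-4S^2HB_1)$. Thus every term of
$\bQ$ carries a factor $S^2$, either on an argument of $K$ or on its value. As
the kernel decays exponentially, powers of $1+x^2$ can be moved among these three
positions, and
\be\label{Qbound}
\|\bQ(\bff,\bg)\|_+\lesssim\|\bff\|_-\|\bg\|_- .
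\ee

Let $P$ project both components off $y_0$, and set $h=P\tilde\eta$. By
\eqref{xidot} and \eqref{Bbound},
\be\label{heta}
\|h-\eta\|\lesssim\epsilon\|\eta\|+\epsilon^{5/2}.
\ee
The transport term loses a derivative, so we absorb it into the propagator, an
idea used for Schr\"odinger equations by Beceanu \cite{Beceanu}. The operator
$\cD=\cF^*ik\cF$ commutes with $L$. Since
\[
(\partial_x-ik)e_k=e^{ikx}S^2\,\frac{6H-3ik}{(1-ik)(2-ik)},
\]
the difference $\partial_x-\cD$ is bounded on $L^2$ and on $W^{1,2}$. As
$|\dot\xi|\lesssim\epsilon^2$, we may replace $\partial_x$ by $\cD$ at the cost
of a term $\cE$. By \eqref{Ubounds}, \eqref{Qbound} and \eqref{heta}, we may
likewise replace $\eta$ by $h$ and $\bU$ by $\bU^0$ inside $\bQ$. The result is
\be\label{h}
(\partial_t-\cA-\dot\xi\cD)h=P\bQ(2\bU^0+h,h)-P(0,\Rn)+\cE .
\ee

\subsection{Linear estimates}

Let $\chi$ be smooth, with $\chi=1$ on $[0,5]$ and $\chi=0$ on $[9,\infty)$. Put
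$\Pi=\chi(L)P$, and let $P_c$ be the projection on the continuous spectrum. On
the range of $P$, the energy $\langle Lw,w\rangle+\langle p,p\rangle$ is
equivalent to $\|(w,p)\|^2$. It is conserved by the flow of $\cA+\dot\xi\cD$.

\begin{lemma}\label{llin}
Let $I=[t_0,t_1]\subset[0,t_*]$. If
$(\partial_t-\cA-\dot\xi\cD)\bg=(P-\Pi)(\bff_1+\bff_2)$ and
$\bg(t_0)=(P-\Pi)\bg_0$, then
\be\label{smooth}
\sup_I\|\bg\|+\Big(\int_I\|\bg\|_-^2dt\Big)^{1/2}\lesssim\|\bg_0\|
+\Big(\int_I\|\bff_1\|_+^2dt\Big)^{1/2}+\int_I\|\bff_2\|\,dt .
\ee
Furthermore,
\be\label{thresh}
\Big\|\int_Ie^{-t\cA}P_c\Pi\bff\,dt\Big\|\lesssim(1+|I|)^{1/4}
\Big(\int_I\|\bff\|_+^2dt\Big)^{1/2}.
\ee
\end{lemma}

\noindent{\it Proof.} Let $\omega=\sqrt{4+k^2}$, and represent the continuous
part of $(w,p)$ by the functions $\omega\cF w\mp i\cF p$. The flow from time $s$
to time $t$ multiplies them by $e^{\pm i\omega(t-s)+ik\delta}$, where
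$\delta=\xi(t)-\xi(s)$ and $|\delta|\le2$.

By \eqref{ek}, $\cF$ is a sum of three ordinary Fourier transforms, each preceded
by a power of $H$ and followed by a multiplier with bounded derivatives. Hence
$\|\cdot\|_+$ controls the $W^{2,2}$ norms of the two functions of $k$.
Similarly, $\|\cdot\|_-$ is controlled by their $W^{-2,2}$ norms.

Let $F,G\in W^{2,2}$, and let $\theta(k)$ be smooth with bounded derivatives.
Then
\[
\Big|\int e^{\pm i\omega t+ik\delta}\,\theta F\bar G\,dk\Big|\lesssim
(1+|t|)^{-\sigma}\|F\|_{W^{2,2}}\|G\|_{W^{2,2}} .
\]
If $\theta$ vanishes for $|k|\le1$, this holds with $\sigma=2$, by two
integrations by parts. If $\theta$ has compact support, it holds with
$\sigma=\frac12$, by van der Corput's lemma.

The multiplier of $P-\Pi$ and its square are of the first kind, and
$(1+|t|)^{-2}$ is integrable. Young's inequality then bounds the contribution of
$\bff_1$ to the local norm in \eqref{smooth}. Expanding the squared energy norm
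of the Duhamel integral bounds its contribution to the supremum. The dual of the
latter estimate bounds the local norm of a free solution, and Minkowski's
inequality then takes care of $\bff_2$. Finally, expanding the square of the left
side of \eqref{thresh} and using $\sigma=\frac12$ gives the factor
$(1+|I|)^{1/2}$. $\blacksquare$

\subsection{Quadratic terms near the kink}

Split $h=h_l+h_h$, with $h_l=\Pi h$, and put $\bY=2\bU^0+h_l$. By the symmetry of
$\bQ$,
\be\label{split}
\bQ(2\bU^0+h,h)=\bQ(\bY,h_l)+\bQ(\bY+h,h_h).
\ee
The second term has $\|\cdot\|_+$ norm $O(\epsilon\|h_h\|_-)$ and will be
controlled by smoothing. The low-frequency part of the first term can be
transformed away, as follows.

Let $\mathcal Y$ be the direct sum of the span of
${\mathbf e}_2,\bar{\mathbf e}_2$ and the subspace of the energy space on which
the spectrum of $L$ lies in $[3,9]$. We give it the direct-sum norm, which
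dominates $\|\cdot\|_-$. The group $e^{s\cA}$ is bounded on $\mathcal Y$, and its
frequencies have moduli in $[\sqrt3,3]$. For $\bff,\bg\in\mathcal Y$, the function
\[
{\mathbf G}(s)=e^{-s\cA}\,\Pi\bQ(e^{s\cA}\bff,e^{s\cA}\bg)
\]
is bounded by \eqref{Qbound}. Each of its frequencies is a sum of three numbers
with moduli in $[\sqrt3,3]$. Its Fourier transform is therefore supported in the
set $2\sqrt3-3\le|\Omega|\le9$, which does not contain zero.

Choose a Schwartz function $m$ with $\int m(s)e^{i\Omega s}ds=1/(i\Omega)$ near
this set, and define $\bN(\bff,\bg)=\int m(s){\mathbf G}(s)\,ds$. This is a
bounded bilinear map from $\mathcal Y\times\mathcal Y$ to the energy space. The
identity $\int m{\mathbf G}'ds={\mathbf G}(0)$ reads
\be\label{homol2}
\bN(\cA\bff,\bg)+\bN(\bff,\cA\bg)-\cA\bN(\bff,\bg)=\Pi\bQ(\bff,\bg).
\ee

The operator $\cD\Pi$ is bounded, so $\dot\xi\cD h_l$ is of type $\cE$. From
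\eqref{h} and the definition of $\bU^0$ we have, in $\mathcal Y$,
\[
\bY=O(\epsilon),\qquad(\partial_t-\cA)\bY=O(\epsilon^2),\qquad
(\partial_t-\cA)h_l=O(\epsilon\|h\|+\epsilon^3).
\]
Equations \eqref{h}, \eqref{split} and \eqref{homol2} now give
\be\label{low}
(\partial_t-\cA)\big[h_l-\bN(\bY,h_l)\big]=\Pi\bQ(\bY+h,h_h)-\Pi(0,\Rn)+\cE .
\ee

\subsection{Completion of the proof}

Let $I\subset[0,t_*]$ start at $t_0$ and have length at most $\tau\epsilon^{-2}$,
where $\tau\le1$. Put $M=\sup_I\|h\|$. By \eqref{heta},
$\int_I\|\cE\|\,dt\lesssim\tau M+\epsilon^{3/2}$.

The localised terms in \eqref{h} have $\|\cdot\|_+$ norm
$O(\epsilon M+\epsilon^3)$. Applying \eqref{smooth} to $h_h$, we find
\be\label{hh}
\sup_I\|h_h\|+\Big(\int_I\|h_h\|_-^2dt\Big)^{1/2}
\lesssim\|h(t_0)\|+\tau^{1/2}M+\epsilon^{3/2}.
\ee

Next we apply Duhamel's formula to \eqref{low}. By the Cauchy--Schwarz
inequality, the first term on the right contributes at most a constant times
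$\epsilon|I|^{1/2}\big(\int_I\|h_h\|_-^2dt\big)^{1/2}$. This is controlled by
\eqref{hh}, since $\epsilon|I|^{1/2}\le1$. The continuous part of $\Rn$
contributes $O(\epsilon^{-1/2}\cdot\epsilon^{-1}\cdot\epsilon^3)
=O(\epsilon^{3/2})$, by \eqref{thresh}. Its component along $y_1$ contributes
$O(\epsilon^{3/2})$, by the last bound in \eqref{R1}. Finally,
$\|\bN(\bY,h_l)\|\lesssim\epsilon M$. Altogether,
\be
M\le C_*\big[\|h(t_0)\|+(\tau^{1/2}+\epsilon)M+\epsilon^{3/2}\big],
\ee
where $C_*$ does not depend on $t_0$, $\tau$ or $\epsilon$.

Fix $\tau$ so that $C_*\tau^{1/2}\le\frac14$, and take $\epsilon$ small. Then
$M\le2C_*(\|h(t_0)\|+\epsilon^{3/2})$. The interval $[0,t_*]$ is covered by at
most $1+T_0/\tau$ such intervals, so $\|\eta\|\lesssim\epsilon^{3/2}$ throughout
it. By \eqref{xidot}, $|\dot\xi|\lesssim\epsilon^{5/2}$ and
$|\xi|\lesssim\epsilon^{1/2}$. For small $\epsilon$ these bounds are strictly
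better than \eqref{boot}. Hence $t_*=T_0\epsilon^{-2}$, and Theorem~\ref{main} is
proved. $\blacksquare$

\section{Conclusion}

Our first result is an expansion of the wobbling kink that needs no parity and
has a proved error bound. In the frame of the kink it reads
\be
\phi=\tanh x+\Big[a\,y_1+b\,y_2
+\sum_{j=1}^3c_j(t-\rho/v_j)f_j(x)e^{i\Omega_jt}+c.c.\Big]+O(\epsilon^{3/2}),
\ee
where the error is measured in the energy norm. The bracket contains the wobbling
mode, the long wave, and three outgoing waves with frequencies $2\omega_0$,
$2+\omega_0$ and $4$.

The second result is the amplitude equation \eqref{amp}. In the original
variables its modulus obeys
\be
\frac d{dt}|a|^2=-\gamma_1|a|^4-\gamma_2|b(0,t)|^2|a|^2 ,
\ee
with $\gamma_2$ given by \eqref{gamma2}. A dispersing long wave leaves an
intensity proportional to $1/t$ at the kink, so the second term never becomes
negligible. Neither the constant nor the exponent in the law
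$|a|^2\sim1/(\gamma_1t)$ is therefore universal. The longevity of the wobbler is
also conditional. For the data \eqref{data} with $\frac12<\lambda<\frac32$, which
tend to the kink both uniformly and in energy as $\epsilon\to0$, the wobbling is
damped exponentially.

Two limitations should be kept in mind. The packet is as high as the wobbling but
carries more energy, $O(\epsilon)$ against $O(\epsilon^2)$. Also,
Theorem~\ref{main} covers an arbitrary but fixed multiple of the time
$\epsilon^{-2}$. For Eq.~\eqref{phi4}, the laws \eqref{three} and \eqref{expo} are
thus established in the limit $\epsilon\to0$ followed by $T\to\infty$. We have not
proved them for $t\to\infty$ at fixed $\epsilon$. The exponential law in
particular is expected to change at times of order $\epsilon^{-3}$, when the wave
of frequency $4$ has drained the breather.

\end{document}
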